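\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}[2]{\mathsf{KL}(#1\,\|\,#2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}
\title[Dual potentials for entropic VQR]{Entropic vector quantile regression: Sharp conditions for existence and regularity of dual potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
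Entropic vector quantile regression (VQR) is an entropic optimal transport problem with a mean-independence constraint. Kato and Wang proved strong duality and dual attainment for it under second moments and a coercivity condition. We assume only that the covariates are integrable. First, for an arbitrary Borel cost, we give a necessary and sufficient condition for the existence of dual potentials. The quadratic cost satisfies it for all marginals, even when the optimal value is infinite. Strong duality holds for every nonnegative cost, and second moments of the reference and the response suffice for attainment in $L^1$ and for uniqueness. Uniqueness can fail for tails of order $t^{-2}$. Second, for the quadratic cost, the potentials are always continuous inside the convex hulls of the supports. They solve the Schr\"odinger system analytically near the support of the reference, for every reference and response, if and only if the covariates have an exponential moment. They do so throughout the interior of its convex hull if and only if the covariates have exponential moments of all orders.
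\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
Vector quantile regression (VQR), introduced in \cite{CCG16}, carries linear quantile regression \cite{KB78} over to multivariate responses by means of optimal transport (OT). Let $\nu$ be the law of centered covariates $X\in\R^{d_x}$ and a response $Y\in\R^{d_y}$, and let $\mu$ be a reference law on $\R^{d_y}$. The entropic version of VQR, proposed for computation in \cite{CCDG22}, is
\[
\inf_{\pi\in\Pi(\mu,\nu)}\Big\{\int c\,d\pi+\varepsilon\KL{\pi}{\mu\otimes\nu}:\ \E_\pi[X\mid U]=0\Big\},
\]
where $(U,X,Y)\sim\pi$, $\varepsilon>0$, and usually $c=\|u-y\|^2/2$.

The main theorem of Kato and Wang \cite[Theorem 2.1]{KW26a} states that there is no duality gap and that the optimal coupling has density
\begin{equation}\label{eq:gibbs}
\exp\Big(\frac{f(u)+\ip{g(u)}{x}+h(x,y)-c(u,x,y)}{\varepsilon}\Big)
\end{equation}
with integrable dual potentials $(f,g,h)$. It assumes finite second moments for $U,X,Y$, and that a certain relative entropy is coercive in a $1$-Wasserstein topology. They verify coercivity under
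\begin{equation}\label{eq:allexp}
\E\big[e^{a\|X\|}\big]<\infty\quad\text{for all }a>0.
\end{equation}
For compactly supported marginals they also show that the potentials are real analytic \cite[Theorem 2.2]{KW26a}. Beyond that case, they leave open whether the equation that determines $g$ can be made to hold at every point \cite[Remark 2.2]{KW26a}.

This paper determines which of these hypotheses each conclusion needs. Our only standing moment condition is $\E\|X\|<\infty$, which is what gives the constraint its meaning.

First, we prove that a feasible coupling of the form \eqref{eq:gibbs} exists if and only if some function of that form is integrable (Theorem \ref{thm:exist}). This covers every nonnegative Borel cost, and it does not require the optimal value to be finite. Strong duality follows for all such costs, as does attainment in $L^1$ when the cost is integrable (Theorem \ref{thm:dual}). When the value is infinite there is no minimizer to start from, and no bound on the dual objective to exploit. The key step is instead an a priori estimate (Lemma \ref{lem:tight}), in which the mean-independence constraint itself controls the oscillation of $(f,g)$.

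Second, we locate the threshold for uniqueness when $X$ is bounded (Theorem \ref{thm:unique}). For the quadratic cost, tails of order $o(t^{-2})$ for $U$ and $Y$ give uniqueness, and tails of order $O(t^{-2})$ do not.

Third, we improve the class in which the dual is attained. For the quadratic cost and all marginals, the potentials are continuous. One exponential moment of $X$ makes them analytic near the support of $\mu$, and \eqref{eq:allexp} makes them analytic inside its whole convex hull (Theorem \ref{thm:reg}). Both conditions are necessary for the pointwise equations to hold on these sets for all $\mu$ and $Y$ (Theorem \ref{thm:sharp}). So \eqref{eq:allexp} plays no role in duality, but it is the exact condition for the pointwise solvability asked about in \cite{KW26a}.

\subsection{Related literature}
Apart from \cite{KW26a}, the closest work is \cite{CMS25}, which proves dual attainment for weak OT with moment constraints, including VQR, on compact spaces. Sup-norm bounds on the potentials and convergence of Sinkhorn algorithms are obtained in \cite{KW26b}, also for compact supports. For the martingale constraint, potentials are constructed in \cite{NW24} on the line, and in \cite{CXZ26} in higher dimensions when the first marginal has compact support and a feasible density is bounded above and below. These works concern problems with finite value.

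Without covariates, our system is that of Schr\"odinger, whose solvability was studied in \cite{For40,Beu60,Jam74,Leo19}. The idea of reaching infinite-cost solutions through finite approximations and a stability theorem is taken from \cite{GNB22}, where the cost is continuous; see \cite{NW23} for stability of the potentials. Without covariates there is never more than one solution \cite[Proposition 2.2]{BGN22}, so the failure of uniqueness found here is caused by the constraint. Our use of Jensen's inequality and of truncation adapts standard arguments from entropic OT \cite{Nut21}. The route to analyticity through exponential families and the implicit function theorem is that of \cite{KW26a}. What is new is the analysis of the boundary of the natural parameter space, which is absent for compact supports. The counterexamples to pointwise solvability exploit non-steep exponential families in the sense of \cite{BN78}.

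\subsection{Organization}
Section \ref{sec:dual} states the results on existence, duality and uniqueness, and Section \ref{sec:reg} those on regularity. Their proofs are in Sections \ref{sec:pf-dual} and \ref{sec:pf-reg}.

\subsection{Notation}
We write $z=(x,y)$, $Z=(X,Y)$, $R=\mu\otimes\nu$, and $s^\pm=\max\{\pm s,0\}$. The set of couplings is $\Pi(\mu,\nu)$, and $\pi_u$ is the conditional law of $Z$ given $U=u$ under $\pi$. For a probability measure $P$ on a Euclidean space, $\Omega_P$ is the interior of the convex hull of $\supp P$. The letter $C$ denotes finite constants that may change from line to line.

\section{Duality theory for entropic VQR}\label{sec:dual}
\subsection{Setting}
Throughout, $\varepsilon>0$, the cost $c(u,z)$ is a real-valued Borel function, $\E\|X\|<\infty$, and $\E[X]=0$. Replacing $\R^{d_x}$ by the linear span of the support of $X$, we may and do assume that
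\[
\sigma:=\min_{\|v\|=1}\E|\ip{v}{X}|>0.
\]
Put $w(z)=(1,x)$ and $\bar w=\int w\,d\nu=(1,0)$. We will repeatedly use two consequences of $\sigma>0$: the map $b\mapsto\int|\ip{b}{w}|\,d\nu$ is a norm on $\R^{1+d_x}$, and no $v\ne0$ satisfies $\ip{v}{X}\ge0$ a.s.

Let $\calQ$ be the set of $\pi\in\Pi(\mu,\nu)$ with $\int x\,d\pi_u=0$ for $\mu$-a.e.\ $u$. A \emph{triplet} $(f,g,h)$ consists of finite Borel functions $f(u)\in\R$, $g(u)\in\R^{d_x}$ and $h(z)\in\R$. With it we associate
\[
F(u,z)=f(u)+\ip{g(u)}{x}+h(z),\qquad p=e^{(F-c)/\varepsilon}.
\]
We call $(f,g,h)$ \emph{potentials} if $p\,dR\in\calQ$, and say that they \emph{generate} this coupling. Equivalently, they solve the Schr\"odinger system
\begin{equation}\label{eq:system}
\int p\,d\nu=1\ \text{ and }\ \int x\,p\,d\nu=0\quad\mu\text{-a.e.},\qquad \int p\,d\mu=1\quad\nu\text{-a.e.}
\end{equation}
An \emph{affine shift} replaces the triplet by $(f+b_0,\,g+b_1,\,h-b_0-\ip{b_1}{x})$ with constant $b_0,b_1$. By the norm property, two triplets have the same $F$ a.e.\ exactly when they differ a.e.\ by an affine shift.

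For $c\ge0$, the primal and dual problems are
\begin{align*}
\mathsf T&=\inf_{\pi\in\calQ}J(\pi),& J(\pi)&=\int c\,d\pi+\varepsilon\KL{\pi}{R},\\
\mathsf D&=\sup_{(f,g,h)\in\mathcal L}D(f,g,h),& D(f,g,h)&=\int f\,d\mu+\int h\,d\nu-\varepsilon\int e^{(F-c)/\varepsilon}dR+\varepsilon,
\end{align*}
where $\mathcal L=L^1(\mu)\times L^1(\mu;\R^{d_x})\times L^1(\nu)$.

\subsection{Existence and duality}
\begin{theorem}[Existence of potentials]\label{thm:exist}
Potentials exist if and only if $\int e^{(F_0-c)/\varepsilon}dR<\infty$ for some triplet $(f_0,g_0,h_0)$. In particular, they exist for every $c\ge0$ and all marginals.
\end{theorem}

\begin{theorem}[Strong duality and dual attainment]\label{thm:dual}
Let $c\ge0$.
\begin{enumerate}
\item[(i)] $\mathsf T=\mathsf D$ in $[0,\infty]$. If this value is finite, the primal problem has a unique minimizer, and it is generated by potentials.
\item[(ii)] Suppose $c\in L^1(R)$. Then all potentials belong to $\mathcal L$, and they are exactly the maximizers of $D$. They are unique up to affine shifts, generate the primal minimizer, and satisfy $\mathsf T=\int f\,d\mu+\int h\,d\nu$.
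\item[(iii)] Suppose $c\in L^r(R)$ with $r\in[1,\infty]$, and normalize $\int f\,d\mu=0$ and $\int g\,d\mu=0$. Then
\[
\|f\|_{L^r(\mu)}\le2\|c\|_{L^r(R)},\quad \|g\|_{L^r(\mu)}\le\frac{6\|c\|_{L^r(R)}+2\varepsilon}{\sigma},\quad \|h\|_{L^1(\nu)}\le2\|c\|_{L^1(R)}.
\]
\end{enumerate}
\end{theorem}

For the quadratic cost, (ii) applies once $U$ and $Y$ have second moments, so (i) and (ii) contain \cite[Theorem 2.1]{KW26a}. The bounds on $f$ and $g$ in (iii) are analogues of those in \cite[Proposition 2.1]{KW26b} that need no bound on $X$.

\subsection{Uniqueness}
The next result shows that the integrability of $c$ in Theorem \ref{thm:dual}(ii) can hardly be weakened.

\begin{theorem}[Threshold for uniqueness]\label{thm:unique}
\leavevmode
\begin{enumerate}
\item[(i)] If $X$ is bounded, $c\ge0$, and $\liminf_{t\to\infty}t\,R(c>t)=0$, then potentials are unique up to affine shifts.
\item[(ii)] Let $d_x=d_y=1$, $c=(u-y)^2/2$ and $\varepsilon>0$. There are marginals with $X\in\{\pm3,\pm5\}$ and $\mu(|u|>t)+\nu(|y|>t)=O(t^{-2})$, hence $R(c>t)=O(t^{-1})$, for which two different couplings are generated by potentials.
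\end{enumerate}
\end{theorem}

We do not know whether (i) extends to unbounded $X$.

\section{Regularity of dual potentials}\label{sec:reg}
In this section $c=\|u-y\|^2/2$, and no moments of $U$ or $Y$ are assumed. Fix potentials $(f,g,h)$ and put
\[
H(\theta,u)=\int e^{(\ip{\theta}{x}+h(z)-c(u,z))/\varepsilon}\,d\nu(z)\in(0,\infty].
\]
The \emph{mean equation} at $u$ asks for $\theta\in\R^{d_x}$ such that $H(\theta,u)<\infty$ and
\begin{equation}\label{eq:mean}
\int x\,e^{(\ip{\theta}{x}+h(z)-c(u,z))/\varepsilon}\,d\nu(z)=0,
\end{equation}
with absolute convergence. By \eqref{eq:system}, $\theta=g(u)$ is a solution for $\mu$-a.e.\ $u$. Solvability at a given $u$ is not affected by affine shifts or by changes of $h$ on null sets. We will show that the formulas
\begin{equation}\label{eq:canon}
\begin{gathered}
g(u)=\argmin_\theta H(\theta,u),\qquad f(u)=-\varepsilon\log\min_\theta H(\theta,u),\\
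h(z)=-\varepsilon\log\int e^{(f(u)+\ip{g(u)}{x}-c(u,z))/\varepsilon}d\mu(u)
\end{gathered}
\end{equation}
define versions of the potentials. We say that the potentials are \emph{classical} on an open set $O$ if these versions of $f$ and $g$ are real analytic on $O$ and $g(u)$ solves \eqref{eq:mean} at every $u\in O$.

\begin{theorem}[Regularity]\label{thm:reg}
\leavevmode
\begin{enumerate}
\item[(i)] The formulas \eqref{eq:canon} define versions of the potentials. Moreover, $f$ and $g$ are continuous on $\Omega_\mu$, and $h$ is real analytic on $\Omega_\nu$.
\item[(ii)] If $\E[e^{a\|X\|}]<\infty$ for some $a>0$, the potentials are classical on an open set containing $\Omega_\mu\cap\supp\mu$.
\item[(iii)] Under \eqref{eq:allexp} they are classical on $\Omega_\mu$. If $Y$ also has exponential moments of all orders, they are classical on $\R^{d_y}$.
\end{enumerate}
\end{theorem}

For compact supports, (iii) makes $f$ and $g$ bounded on $\supp\mu$. Then $h$ is analytic everywhere, and we recover \cite[Theorem 2.2]{KW26a}. The next theorem gives the converses.

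\begin{theorem}[Necessity of exponential moments]\label{thm:sharp}
Fix $\varepsilon>0$, $d_y\ge1$, and the law of $X$. In each of the following examples the potentials are unique up to affine shifts.
\begin{enumerate}
\item[(i)] If $\E[e^{a\|X\|}]=\infty$ for all $a>0$, there are a finitely supported $\mu$ with $0\in\Omega_\mu\cap\supp\mu$ and a bounded $Y$ such that \eqref{eq:mean} has no solution at points arbitrarily close to $0$.
\item[(ii)] If \eqref{eq:allexp} fails, there are a finitely supported $\mu$ with $0\in\Omega_\mu$ and a response with $\|Y\|\le C(1+\|X\|)$ such that \eqref{eq:mean} has no solution at $u=0$.
\item[(iii)] Let $d_x=d_y=1$, $\mu=\mathrm{Unif}[-1,1]$, $\E[X^2]<\infty$, and $\E[e^{a|X|}]=\infty$ for all $a>0$. There is a bounded $Y$ such that no version of $g$ is real analytic near $0$.
\end{enumerate}
\end{theorem}

Part (iii) shows that the loss of analyticity is not an artifact of atoms in $\mu$. We have proved it only for scalar covariates.

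\section{Proofs for Section \ref{sec:dual}}\label{sec:pf-dual}
\subsection{An a priori estimate}
We allow a general map $\xi$ in place of $w$, because we will approximate $X$. Let $\xi(z)\in\R^{1+d_x}$ be Borel, and suppose that for some $W\in L^1(\nu)$ and $\gamma>0$,
\begin{equation}\label{eq:xi}
\|\xi\|\le W,\qquad \int|\ip{b}{\xi}|\,d\nu\ge2\gamma\|b\|\quad\text{for all }b.
\end{equation}
Set $\omega(\delta)=\inf_{s>0}\{s\delta+\int(W-s)^+d\nu\}$. This function is nondecreasing and $\omega(0+)=0$. If $Z\sim\nu$, then $\E[W(Z)\one_E]\le\omega(\delta)$ for every event $E$ of probability at most $\delta$.

\begin{lemma}\label{lem:tight}
Let $\pi\in\Pi(\mu,\nu)$ satisfy $\int\xi\,d\pi_u=\bar w$ for $\mu$-a.e.\ $u$. Let $F=\ip{a(u)}{\xi(z)}+h(z)$ with $a,h$ finite and Borel. Suppose that
\[
R(F>t)+\pi(F<-t)\le\rho(t)\quad\text{for }t>0,\qquad\text{where }\lim_{t\to\infty}\rho(t)=0.
\]
Put $M=64/\gamma$. There are $b_*\in\R^{1+d_x}$ and $t_0$, the latter depending only on $\gamma,\omega,\rho$, such that for $t\ge t_0$,
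\begin{align*}
\mu\big(\|a-b_*\|>Mt\big)&\le M\omega(\rho(t)),\\
\nu\big(|h+\ip{b_*}{\xi}|>t+MtW\big)&\le\rho(t)+2M\omega(\rho(t)).
\end{align*}
\end{lemma}

\begin{proof}
We restrict $u$ to the set of full measure where $\int W\,d\pi_u<\infty$ and $\int\xi\,d\pi_u=\bar w$. Define the seminorms $N_u(b)=\int|\ip{b}{\xi}|\,d\pi_u$, and fix $\delta_0\in(0,1/2)$ with $\omega(\delta_0)\le\gamma$. By \eqref{eq:xi},
\begin{equation}\label{eq:span}
\int_BN_u(b)\,d\mu(u)\ge\gamma\|b\|\qquad\text{whenever }\mu(B)\ge1-\delta_0.
\end{equation}
Put $\delta(t)=16\omega(\rho(t))/\gamma$, choose $t_0$ so that $\delta(t)<\delta_0$ for all $t\ge t_0$, and fix such a $t$. Let
\[
\eta(u,v)=\int W\,\one\{F(v,\cdot)-F(u,\cdot)>2t\}\,d\pi_u,\qquad\bar\eta(u,v)=\eta(u,v)+\eta(v,u).
\]
If $(U,Z)\sim\pi$ and $V\sim\mu$ is independent of them, then $(V,Z)\sim R$. So $F(V,Z)-F(U,Z)>2t$ has probability at most $\rho(t)$, which gives $\iint\bar\eta\,d\mu\,d\mu\le2\omega(\rho(t))$. By Markov's inequality,
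\[
G_t=\Big\{v:\int\bar\eta(u,v)\,d\mu(u)\le\gamma/8\Big\}\quad\text{satisfies}\quad\mu(G_t)\ge1-\delta(t).
\]

For $b=a(v)-a(u)$ we have $\ip{b}{\xi}=F(v,\cdot)-F(u,\cdot)$. The constraint says that this function has the same mean under $\pi_u$ and $\pi_v$. Since $|s|=2s^+-s=2s^-+s$, the means cancel in
\begin{equation}\label{eq:pair}
N_u(b)+N_v(b)=2\int\ip{b}{\xi}^+d\pi_u+2\int\ip{b}{\xi}^-d\pi_v\le8t+2\|b\|\,\bar\eta(u,v).
\end{equation}
Let $B=G_t\cap\{\|a\|\le L\}$ with $L$ so large that $\mu(B)\ge1-\delta_0$, and let $\Delta<\infty$ be the diameter of $a(B)$. For $v,v'\in B$, \eqref{eq:span} and \eqref{eq:pair} give
\[
\gamma\|a(v)-a(v')\|\le\int_B\big[N_u(a(v)-a(u))+N_u(a(v')-a(u))\big]d\mu(u)\le16t+\frac{\gamma\Delta}{2}.
\]
Hence $\Delta\le32t/\gamma$. Letting $L\to\infty$, the same bound holds for the diameter of $a(G_t)$.

Take $b_*\in a(G_{t_0})$. The sets $G_t$ and $G_{t_0}$ intersect, so $\|a-b_*\|\le Mt$ on $G_t$. This proves the first inequality. For the second, write $h+\ip{b_*}{\xi}=F-\ip{a-b_*}{\xi}$, and bound the upper tail under $R$ and the lower tail under $\pi$.
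\end{proof}

\subsection{Compactness of solutions}
\begin{proposition}\label{prop:compact}
Let $K_n,K$ be strictly positive Borel functions with $K_n\to K$ in $L^1(R)$, and let $w_n\to w$ in $L^1(\nu)$. Suppose that $p_n=e^{\ip{a_n(u)}{w_n(z)}+h_n(z)}K_n$ is the density of some $\pi_n\in\Pi(\mu,\nu)$, and that $\int w_np_n\,d\nu=\bar w$ holds $\mu$-a.e. Then a subsequence of $p_n$ converges $R$-a.e.\ to a function $p=e^{\ip{a(u)}{w(z)}+h(z)}K$ with $a,h$ finite and Borel, and $p\,dR\in\calQ$.
\end{proposition}

\begin{proof}
\underline{Step 1}. We prove tightness. Passing to a subsequence, we may assume that $K_n\to K$ and $w_n\to w$ a.e., that $W=\sup_n\|w_n\|$ is integrable, and that all $w_n$ satisfy \eqref{eq:xi} with a common $\gamma$. Then $\underline K=\inf_nK_n$ is positive a.e. For $F_n=\log(p_n/K_n)$,
\[
R(F_n>t)\le R(\underline K<e^{-t/2})+e^{-t/2},\qquad\pi_n(F_n<-t)\le e^{-t}\sup_m\int K_m\,dR.
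\]
So Lemma \ref{lem:tight} applies with one function $\rho$ for all $n$. After shifts that leave $p_n$ unchanged, the laws of $a_n$ under $\mu$ and of $h_n$ under $\nu$ are tight.

\underline{Step 2}. We pass to the limit on an enlarged space, in the manner of Young measures. Under $\pi_n$, let $\tilde\mu_n$ be the law of $(U,a_n(U))$, let $\tilde\nu_n$ be the law of $(Z,w_n(Z),h_n(Z))$, and let $\tilde\pi_n$ be their joint law. Denote the coordinates by $(u,\alpha)$ and $(z,\xi,s)$. Along a subsequence, these laws converge weakly to $\tilde\mu$, $\tilde\nu$, and $\tilde\pi\in\Pi(\tilde\mu,\tilde\nu)$, and $\xi=w(z)$ holds $\tilde\nu$-a.e. We claim that
\begin{equation}\label{eq:lift}
d\tilde\pi=e^{\ip{\alpha}{\xi}+s}K(u,z)\,d\tilde\mu\,d\tilde\nu.
\end{equation}
The analogous identity holds for each $n$. Test it against a continuous function with compact support, and replace $K_n$ by a bounded continuous $K'$. The error is at most $C\|K_n-K'\|_{L^1(R)}$, because $\tilde\mu_n\otimes\tilde\nu_n$ has $(u,z)$-marginal $R$. Letting $n\to\infty$ and then $K'\to K$ in $L^1(R)$ proves \eqref{eq:lift}. Since $\|w_n\|\le W$, the constraint also passes to the limit:
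\begin{equation}\label{eq:liftmean}
\int\phi(u,\alpha)(\xi-\bar w)\,d\tilde\pi=0\quad\text{for all bounded continuous }\phi.
\end{equation}

\underline{Step 3}. We show that $\tilde\mu$ and $\tilde\nu$ are carried by graphs. The second marginal condition in \eqref{eq:lift} gives, $\tilde\nu$-a.e.,
\[
s=h(z):=-\log\int e^{\ip{\alpha}{w(z)}}K(u,z)\,d\tilde\mu(u,\alpha).
\]
We redefine $h=0$ on the null set where it is infinite. Put $q_{u,\alpha}=e^{\ip{\alpha}{w}+h}K(u,\cdot)$. By \eqref{eq:liftmean}, $\int w\,q_{u,\alpha}\,d\nu=\bar w$ for $\tilde\mu$-a.e.\ $(u,\alpha)$, with absolute convergence. If this holds at $(u,\alpha)$ and at $(u,\alpha')$, then
\[
\int\ip{\alpha-\alpha'}{w}\,(q_{u,\alpha}-q_{u,\alpha'})\,d\nu=0.
\]
The integrand is positive wherever $\ip{\alpha-\alpha'}{w}\neq0$, so $\alpha=\alpha'$. Disintegrating $\tilde\mu$, we obtain a Borel map $a$ with $\alpha=a(u)$ a.e. Thus $p\,dR$ is the $(u,z)$-marginal of $\tilde\pi$ and belongs to $\calQ$.

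Finally, for continuous $\phi$ we have $\int\min\{\|a_n-\phi\|,1\}\,d\mu\to\int\min\{\|a-\phi\|,1\}\,d\mu$, and $\phi$ can be chosen to make the limit arbitrarily small. Hence $a_n\to a$ in measure. Likewise $h_n\to h$ in measure, and a further subsequence converges a.e.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}
Necessity is clear. For sufficiency let $K=e^{(F_0-c)/\varepsilon}\in L^1(R)$. Take refining sequences of finite partitions of the $u$-space and the $z$-space that generate the Borel $\sigma$-fields. Let $K_n$ and $w_n$ be the cell averages of $K$ and $w$, ignoring null cells. By martingale convergence, $K_n\to K$ and $w_n\to w$ in $L^1$.

Minimize $\int(p\log(p/K_n)-p)\,dR$ over nonnegative functions $p$ that are constant on product cells and satisfy $\int p\,d\mu=1$ and $\int w_np\,d\nu=\bar w$. The feasible set is a compact polytope containing $p=1$. The minimizer $p_n$ is strictly positive, since $s\log s$ has slope $-\infty$ at $0$. The Lagrange conditions for the linear constraints then read $\log(p_n/K_n)=\ip{a_n(u)}{w_n(z)}+h_n(z)$. Proposition \ref{prop:compact} provides $(a,h)$, and $F=F_0+\varepsilon(\ip{a}{w}+h)$ comes from a triplet of potentials. \qed

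\subsection{Proof of Theorem \ref{thm:dual}}
We begin with weak duality. Let $(f,g,h)\in\mathcal L$ with $q=e^{(F-c)/\varepsilon}\in L^1(R)$, and let $\pi=p\,dR\in\calQ$ have $J(\pi)<\infty$. For a.e.\ $u$, the function $F(u,\cdot)$ is $\pi_u$-integrable with integral $f(u)+\int h\,d\pi_u$. Integrating first in $z$ and then in $u$,
\begin{equation}\label{eq:gap}
J(\pi)-D(f,g,h)=\varepsilon\int\Big(p\log\frac pq-p+q\Big)dR\ge0,
\end{equation}
with equality only if $p=q$ a.e. Hence $\mathsf D\le\mathsf T$.

(ii) Let $(f,g,h)$ be potentials generating $\pi=p\,dR$. They exist by Theorem \ref{thm:exist}. Since $F\le c+\varepsilon p$, we have $F^+\in L^1(R)$. Fixing one $u$ with $F^+(u,\cdot)\in L^1(\nu)$ shows that $h^+\in L^1(\nu)$.

The points $z$ with $F^+(\cdot,z)\in L^1(\mu)$ have full measure. By separation, the convex hull of their $x$-components contains $0$, say $\sum_i\lambda_ix_i=0$. Then $f=\sum_i\lambda_i(F(\cdot,z_i)-h(z_i))$, so $f^+\in L^1(\mu)$. Integrating $F=c+\varepsilon\log p$ against $\pi_u$ gives
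\begin{equation}\label{eq:row}
f(u)+\int h\,d\pi_u=\int c\,d\pi_u+\varepsilon\KL{\pi_u}{\nu}\ge0\qquad\mu\text{-a.e.}
\end{equation}
Therefore $f$ and $h$ are integrable, and $\int f\,d\mu+\int h\,d\nu=J(\pi)$. Put $c_1(u)=\int c\,d\nu$. From $\ip{g}{x}\le c+\varepsilon p+f^-+h^-$ and $\E[X]=0$ we get
\begin{equation}\label{eq:gbound}
\frac\sigma2\|g(u)\|\le\int\ip{g(u)}{x}^+d\nu\le c_1(u)+\varepsilon+f^-(u)+\|h^-\|_{L^1(\nu)}.
\end{equation}
So $(f,g,h)\in\mathcal L$ and $D(f,g,h)=J(\pi)$, and both are optimal. By the equality case of \eqref{eq:gap}, every dual maximizer generates this same $\pi$. All assertions of (ii) follow.

(iii) Put $c_2(z)=\int c\,d\mu$. Under the normalization, $\int h\,d\nu=\mathsf T\ge0$. Jensen's inequality in \eqref{eq:system} gives $\int\log p\,d\mu\le0$ and $\int\log p\,d\nu\le0$, that is, $h\le c_2$ and $f+\mathsf T\le c_1$. Hence $\|h^-\|_{L^1}\le\|h^+\|_{L^1}\le\|c\|_{L^1}$. By \eqref{eq:row}, $f^-(u)\le\int c_2\,d\pi_u$. Conditional expectations contract $L^r$, so $\|f^\pm\|_{L^r}\le\|c\|_{L^r}$. Now use \eqref{eq:gbound}.

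(i) Apply (ii) to $c_n=\min\{c,n\}$, obtaining integrable potentials, densities $p_n$ and values $\mathsf T_n$. Raising the cost from $c_n$ to $c$ increases the dual objective, so $\mathsf T_n\le\mathsf D$. Proposition \ref{prop:compact}, with $K_n=e^{-c_n/\varepsilon}$ and $w_n=w$, gives a subsequence along which $p_n\to p$ a.e., where $\pi=p\,dR$ is generated by potentials for $c$. By Fatou's lemma along this subsequence,
\[
\mathsf T\le J(\pi)\le\liminf_n\int(c_n+\varepsilon\log p_n)p_n\,dR=\liminf_n\mathsf T_n\le\mathsf D\le\mathsf T.
\]
If $\mathsf T<\infty$, strict convexity of the entropy makes $\pi$ the only minimizer. \qed

\subsection{Proof of Theorem \ref{thm:unique}(i)}
Since $F=c+\varepsilon\log p$ and $c\ge0$, any potentials satisfy the hypothesis of Lemma \ref{lem:tight} with $\xi=w$, $a=(f,g)$ and $\rho(t)=R(c>t/2)+2e^{-t/(2\varepsilon)}$. We may take $W$ constant, so that $\omega(\delta)\le W\delta$.

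Given two triplets of potentials, shift each as in the lemma and write $F-F'=\ip{\alpha}{w}+\beta$. For a suitable constant $C_0$ and large $t$, the sets $A_t=\{\|\alpha\|\le C_0t\}$ and $B_t=\{|\beta|\le C_0t\}$ have complements of measure at most $C\rho(t)$. The function $\ip{\alpha\one_{A_t}}{w}+\beta\one_{B_t}$ is bounded by $Ct$ and has the same integral under all elements of $\calQ$. It equals $F-F'$ on $A_t\times B_t$, so
\[
\int_{A_t\times B_t}(F-F')(p-p')\,dR\le Ct\rho(t).
\]
The integrand is nonnegative and $\liminf_{t\to\infty}t\rho(t)=0$. Monotone convergence gives $F=F'$ a.e. \qed

\subsection{Proof of Theorem \ref{thm:unique}(ii)}
Rescaling $U$ and $Y$ by a common factor rescales $c$, so it suffices to treat one small $\varepsilon$. We build two feasible couplings on a sparse set, and then perturb each into the form \eqref{eq:gibbs}. Constants below do not depend on $\varepsilon$.

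\underline{Step 1}. We define the supports. The rows are the points $u_j=2^j$, $j\ge0$. The columns are the points $z=(x,y)$ given by
\[
A_k=\big(3(-1)^k,\tfrac{45}{2}2^k\big)\ \ (k\ge1),\qquad B_1=(-5,35),\qquad B_k=\big(5(-1)^k,\tfrac{75}{4}2^k\big)\ \ (k\ge2).
\]
An entry $e=(j,A_k)$ or $(j,B_k)$ has level $|e|=\max\{j,k\}$. There are $4l$ entries of level $l$. Let $S$ consist of the entries $(k,A_k)$, $(k-1,A_k)$, $(k,B_k)$ and $((k-2)^+,B_k)$ for $k\ge1$. Call a function on the entries \emph{additive} if it has the form $\ell_j(x)+h(z)$ with each $\ell_j$ affine.

For $z\in\{A_k,B_k\}$ let
\[
\Gamma(j,z)=4^j\big(20-(-1)^jx\big)-u_jy+4^k\beta_z,
\]
where $\beta_{A_k}=\frac{11}2$, $\beta_{B_1}=\frac52$, and $\beta_{B_k}=\frac{15}4$ for $k\ge2$. Then $\Gamma-c$ is additive. With $t=2^{j-k}$,
\[
4^{-k}\Gamma(j,z)=\begin{cases}
(20-3(-1)^{j-k})t^2-\frac{45}2t+\frac{11}2\ \ge\ (t-1)(17t-\frac{11}2),&z=A_k,\\[2pt]
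(20-5(-1)^{j-k})t^2-\frac{35}2t+\frac52\ \ge\ (t-1)(15t-\frac52),&z=B_1,\\[2pt]
(20-5(-1)^{j-k})t^2-\frac{75}4t+\frac{15}4\ \ge\ (t-1)(15t-\frac{15}4),&z=B_k,\ k\ge2.
\end{cases}
\]
The last line takes the value $\frac58$ at $t=\frac12$. For all other entries outside $S$ we use the displayed lower bounds, and we find
\begin{equation}\label{eq:Gamma}
\Gamma=0\ \text{ on }S,\qquad\Gamma(e)\ge\tfrac124^{|e|}\ \text{ for }e\notin S.
\end{equation}

\underline{Step 2}. We define a measure $m$ and a signed measure $\zeta$ on $S$, row by row:
\[
\begin{array}{c|c|c|c}
\text{row}&\text{columns}&m&\zeta\\\hline
0&(A_1,B_1,B_2)&(5,5,8)&(-\frac54,1,\frac14)\\[2pt]
j\ge1&(A_j,B_j,B_{j+2},A_{j+1})&4^{-j}(3,3,3,13)&4^{-j}(5,-4,\frac14,-\frac54)
\end{array}
\]
In each row, both have zero $x$-moment. All row sums and column sums of $\zeta$ vanish. Normalize $m$ to have mass one and let $\mu,\nu$ be its marginals. They have the stated tails. Both $m(s)$ and $|\zeta(s)|$ are comparable to $4^{-|s|}$ on $S$. Fix $\theta>0$ with $\theta|\zeta|\le m/2$. Then $m\pm\theta\zeta\in\calQ$.

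\underline{Step 3}. We show that every $b:S\to\R$ has a unique additive extension $\hat b$. Normalize $\ell_0=0$, and put $P_k=\ell_k(5(-1)^k)$ and $Q_k=\ell_k(-5(-1)^k)$. Each column contains two entries of $S$, and eliminating $h$ between them leaves
\begin{align*}
P_k-P_{(k-2)^+}&=b(k,B_k)-b((k-2)^+,B_k),\\
\tfrac15(4P_k+Q_k)-\tfrac15(P_{k-1}+4Q_{k-1})&=b(k,A_k)-b(k-1,A_k).
\end{align*}
These equations determine $P_k,Q_k$ recursively, and then $h$. If $|b(s)|\le|s|$ on $S$, then $|P_k|\le2k^2$ and $|Q_k|\le4|Q_{k-1}|+20k^2$, so $|\hat b(e)|\le C4^{|e|}$. Consequently
\begin{equation}\label{eq:tau}
\hat b(e)=\sum_{s\in S}\tau_e(s)b(s),\qquad\tau_e(s)=0\ \text{ if }|s|>|e|,\qquad\sum_{s\in S}|s|\,|\tau_e(s)|\le C4^{|e|}.
\end{equation}
Let $\delta_e$ be the unit mass at $e$. The finitely supported signed measure $\delta_e-\tau_e$ annihilates all additive functions. So it has zero marginals and zero $x$-moment in each row.

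\underline{Step 4}. Fix one of the two signs. For $r$ in the box $\mathcal K=\prod_{e\notin S}[0,\eta\,64^{-|e|}]$, put
\[
\pi^r=m\pm\theta\zeta+\sum_{e\notin S}r_e(\delta_e-\tau_e).
\]
By \eqref{eq:tau}, the series converges in total variation, uniformly in $r$. Its value at $s\in S$ is at most $C\eta\sum_{l\ge|s|}l\,16^{-l}$ in absolute value. Fix $\eta>0$ so small that this is at most $\theta|\zeta(s)|/2$ for all $s$. Then $\pi^r\in\calQ$, and $m/4\le\pi^r\le2m$ on $S$, whence $|\log\pi^r(s)|\le C|s|$. Define
\[
\Theta(r)_e=\exp\Big(\sum_{s\in S}\tau_e(s)\log\pi^r(s)-\frac{\Gamma(e)}\varepsilon\Big)\le\exp\Big(\Big(C-\frac1{2\varepsilon}\Big)4^{|e|}\Big),
\]
where we used \eqref{eq:Gamma} and \eqref{eq:tau}. For small $\varepsilon$, the map $\Theta$ sends the compact convex set $\mathcal K$ continuously into itself, in the product topology. By the Schauder--Tychonoff theorem it has a fixed point $r$.

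At this point, $\log\pi^r+\Gamma/\varepsilon$ equals the additive extension of its restriction to $S$. Since $\Gamma-c$ and the logarithm of the mass function of $R$ are additive, $\pi^r$ is generated by potentials. On $S$, the difference $\pi^r-m$ has the sign of $\pm\zeta$, so the two choices of sign give different couplings. \qed

\section{Proofs for Section \ref{sec:reg}}\label{sec:pf-reg}
Rescaling $Y$ reduces the kernel $e^{\ip{u}{y}/\varepsilon}$ to the case $\varepsilon=1$, which we assume. Put $\varphi=\|u\|^2/2-f$ and $\psi=\|y\|^2/2-h$, so that
\[
p=e^{\ip{g(u)}{x}+\ip{u}{y}-\varphi(u)-\psi(z)}.
\]
Define
\[
A(\theta,u)=\log H(\theta,u)+\frac{\|u\|^2}{2}=\log\int e^{\ip{\theta}{x}+\ip{u}{y}-\psi(z)}d\nu(z),\qquad\calD=\{A<\infty\}.
\]
The function $A$ is convex and lower semicontinuous. We use two standard facts. A Laplace transform of a positive measure is real analytic, and may be differentiated under the integral, in the interior of the set where it is finite \cite[Chapter 7]{BN78}. Also, a convex set of full $P$-measure contains $\Omega_P$ in its interior.

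\subsection{Proof of Theorem \ref{thm:reg}}
(i) Choose $L$ so that $E=\{\|z\|\le L,\ \psi\le L\}$ satisfies $\int_{E^c}\|x\|\,d\nu\le\sigma/4$. Using $e^s\ge s^+$,
\begin{equation}\label{eq:coercive}
e^{A(\theta,u)}\ge e^{-L(1+\|u\|)}\int_E\ip{\theta}{x}^+d\nu\ge\frac\sigma4\,e^{-L(1+\|u\|)}\|\theta\|.
\end{equation}
The function $A(\cdot,u)$ is strictly convex on its domain, by the equality case of H\"older's inequality. So it has a unique minimizer unless it is identically infinite. For a.e.\ $u$, Jensen's inequality and the constraint give
\[
A(\theta,u)-\varphi(u)=\log\int e^{\ip{\theta-g(u)}{x}}d\pi_u\ge0,
\]
with equality at $\theta=g(u)$. Together with the last equation of \eqref{eq:system}, this shows that \eqref{eq:canon} defines versions of the potentials. We use these versions from now on.

The function $\varphi=\min_\theta A(\theta,\cdot)$ is convex and finite $\mu$-a.e. It is therefore continuous on the interior $\Omega'$ of its domain, and $\Omega'\supset\Omega_\mu$. If $u_n\to u$ in $\Omega'$, then $g(u_n)$ is bounded by \eqref{eq:coercive}. By lower semicontinuity, each limit point $\theta$ satisfies $A(\theta,u)\le\varphi(u)$, so $\theta=g(u)$. Thus $g$ is continuous on $\Omega'$. Finally,
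\begin{equation}\label{eq:psi}
e^{\psi(z)}=\int e^{\ip{g(u)}{x}+\ip{u}{y}-\varphi(u)}d\mu(u)
\end{equation}
is a Laplace transform that is finite $\nu$-a.e., so it is analytic on $\Omega_\nu$.

(ii) Let $O=\{u\in\Omega':(g(u),u)\in\operatorname{int}\calD\}$, which is open by (i). On $O$ we have $\nabla_\theta A(g(u),u)=0$, which is \eqref{eq:mean}. The matrix $\nabla^2_\theta A$ is the covariance of $X$ under a law equivalent to $\nu$, so it is positive definite. The real analytic implicit function theorem \cite[Theorem 2.3.5]{KP02} shows that $g$, and then $\varphi=A(g(\cdot),\cdot)$, is analytic on $O$. So the potentials are classical on $O$.

Suppose $u_0\in\Omega_\mu\setminus O$. Then $\calD$ has a supporting hyperplane at $(g(u_0),u_0)$: for some $(v_1,v_2)\ne0$,
\begin{equation}\label{eq:support}
\ip{v_1}{\theta-g(u_0)}+\ip{v_2}{u-u_0}\le0\quad\text{for all }(\theta,u)\in\calD.
\end{equation}
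The projection of $\calD$ onto the $u$-space contains a neighborhood of $u_0$, so $v_1\neq0$.

If $\E[e^{a\|X\|}]<\infty$, then $\int e^{a\|x\|}d\pi_u<\infty$ for a.e.\ $u$. For these $u$,
\begin{equation}\label{eq:ball}
\big(g(u)+av_1/\|v_1\|,\ u\big)\in\calD.
\end{equation}
If $u_0\in\supp\mu$, such points $u$ can be taken to converge to $u_0$. Continuity of $g$ and \eqref{eq:support} then give $a\|v_1\|\le0$, a contradiction. Hence $\Omega_\mu\cap\supp\mu\subset O$.

(iii) Under \eqref{eq:allexp}, there is one $u$ for which \eqref{eq:ball} holds for all integers $a\ge1$. This contradicts \eqref{eq:support} for any $u_0\in\Omega_\mu\setminus O$, so $\Omega_\mu\subset O$. Next, restrict the integral in \eqref{eq:psi} to a set of positive measure on which $u,g,\varphi$ are bounded. This gives $\psi(z)\ge-C(1+\|z\|)$. If $Z$ has all exponential moments, it follows that $A$ is finite everywhere, and $O=\R^{d_y}$. \qed

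\subsection{Proof of Theorem \ref{thm:sharp}(i) and (ii)}
Both parts rest on the following observation.

\begin{lemma}\label{lem:nosol}
Let $\lambda$ be a finite measure on $\R^{d_x}$ with finite first moment and $\int x\,d\lambda=-v\ne0$. Suppose $\int e^{\ip{\theta}{x}}d\lambda=\infty$ whenever $\ip{\theta}{v}>0$. Then no $\theta$ satisfies both $\int(1+\|x\|)e^{\ip{\theta}{x}}d\lambda<\infty$ and $\int xe^{\ip{\theta}{x}}d\lambda=0$.
\end{lemma}

\begin{proof}
Such a $\theta$ would satisfy $\int\ip{\theta}{x}(e^{\ip{\theta}{x}}-1)\,d\lambda=\ip{\theta}{v}\le0$. The integrand is nonnegative, so $\ip{\theta}{x}=0$ holds $\lambda$-a.e. But then $\int xe^{\ip{\theta}{x}}d\lambda=-v\neq0$.
\end{proof}

It suffices to treat $d_y=1$. For larger $d_y$, pad $Y$ with zeros and take the product of $\mu$ with the uniform law on $\{-1,0,1\}^{d_y-1}$. In all examples $\mu$ has bounded support and $Y$ is integrable. So $c$ differs from the nonnegative integrable cost $C\|y\|-\ip{u}{y}$ by a function of $u$ plus a function of $y$, and Theorem \ref{thm:dual}(ii) gives uniqueness.

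Let $\kappa$ be the law of $X$, and let $\lambda_u$ be the $x$-marginal of $e^{uy-\psi}d\nu$. The mean equation at $u$ reads $\int xe^{\ip{\theta}{x}}d\lambda_u=0$.

(i) The origin is not interior to the convex set $\{\theta:\E[e^{\ip{\theta}{X}}]<\infty\}$. So this set lies in $\{\ip{\theta}{v}\le0\}$ for some $v\ne0$. By the norm property, the linear map $b\mapsto\int wb\,d\kappa$ on bounded functions is onto $\R^{1+d_x}$. Choose a bounded $b$ with $\int b\,d\kappa=0$ and $\int xb\,d\kappa=v$.

Let $\mu$ be uniform on $\{-1,0,1\}$, and for $y\in\{0,\dots,6\}$ define $t_y$, $\varphi$ and $\psi$ by
\[
t(u)=\prod_{i=-1}^1(e^u-e^i)^2=\sum_{y=0}^6t_ye^{uy},\qquad e^{\varphi(u)}=\sum_{y=0}^6e^{uy},\qquad e^{\psi(y)}=\int e^{uy-\varphi(u)}d\mu(u).
\]
Then $\sum_ye^{\psi(y)}=1$ and $\sum_yt_ye^{\psi(y)}=\int te^{-\varphi}d\mu=0$. Fix $\delta>0$ with $|\delta t_yb|\le1/2$ for all $y$. Then
\[
\nu(dx\times\{y\})=e^{\psi(y)}\big(1-\delta t_yb(x)\big)\kappa(dx)
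\]
is a probability measure with $x$-marginal $\kappa$, and $\lambda_u=(e^{\varphi(u)}-\delta t(u)b)\kappa$. Since $t$ vanishes on $\supp\mu$, the functions $\varphi$, $g=0$ and $\psi$ solve \eqref{eq:system}. For $u\notin\supp\mu$, the density of $\lambda_u$ with respect to $\kappa$ is bounded above and away from zero, and $\int x\,d\lambda_u=-\delta t(u)v$ with $t(u)>0$. By Lemma \ref{lem:nosol}, the mean equation has no solution at any such $u$.

(ii) Since \eqref{eq:allexp} fails, there is $a>0$ such that infinitely many cubes $I$ of the unit grid have $\kappa(I)\ge e^{-a\|x_I\|}$, where $x_I$ is the center of $I$. Choose distinct such cubes $I_n$, with centers $x_n$, and a unit vector $v$ so that $\|x_n\|\ge n$, $x_n/\|x_n\|\to v$, and $\ip{v}{x_n}\ge\|x_n\|/2$. Put
\[
q(x)=e^{-2a\|x\|}+\sum_n\frac{\one_{I_n}(x)}{\|x_n\|^3\kappa(I_n)}+q_1(x),
\]
where $q_1\ge0$ is bounded with compact support. Then $\int(1+\|x\|)q\,d\kappa<\infty$. The possible values of $\int xq_1\,d\kappa$ form a convex cone that lies in no half-space, so they fill $\R^{d_x}$. We choose $q_1$ to make $\int xq\,d\kappa=-v$. If $\ip{\theta}{v}>0$, then $\sum_n\|x_n\|^{-3}e^{\ip{\theta}{x_n}}=\infty$. Hence Lemma \ref{lem:nosol} applies to $q\kappa$.

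We have $e^{-2a\|x\|}\le q(x)\le Ce^{2a\ip{v}{x}}$. For small $\delta>0$ we can therefore define $s(x)\ge0$ by
\[
\frac1{\cosh s(x)}=\delta\,q(x)e^{-2a\ip{v}{x}},
\]
and $s(x)\le C(1+\|x\|)$. Let $\mu$ be uniform on $\{-1,1\}$, and let $Y=\pm s(X)$ with an independent fair sign. Then $\varphi=0$, $g=0$ and $\psi=\log\cosh y$ solve \eqref{eq:system}, and $\lambda_0=\delta e^{-2a\ip{v}{x}}q\kappa$. A solution $\theta$ of the mean equation at $0$ would give the solution $\theta-2av$ for $q\kappa$, which is impossible. \qed

\subsection{Proof of Theorem \ref{thm:sharp}(iii)}
Replacing $X$ by $-X$ if needed, assume $\E[e^{aX}]=\infty$ for all $a>0$. Choose a compact interval $I\subset(0,\infty)$ with $\kappa(I)>0$, and let $Y=\pm\one_I(X)$ with an independent fair sign. By uniqueness, the potentials and their reflection under $(u,y)\mapsto(-u,-y)$ have the same $F$. Averaging the two, we may assume that $\psi$ is even in $y$. Then
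\[
e^{A(\theta,u)}=L_1(\theta)+L_0(\theta)\cosh u,
\]
where $L_1$ and $L_0$ are the Laplace transforms of $e^{-\psi(x,0)}\one_{I^c}\kappa$ and $e^{-\psi(x,1)}\one_I\kappa$. The function $L_0$ is entire, and $L_0'>0$ on $\R$. By Theorem \ref{thm:reg}(i), $g$ and $\varphi$ are continuous on $(-1,1)$. They are even, and $\varphi\ge\varphi(0)$. After an affine shift, $g(0)=0$.

The left-hand side of the mean equation, $\int xe^{\theta x}d\lambda_u$, is increasing in $\theta$ and strictly increasing in $|u|$. It vanishes at $\theta=g(u)$ for a.e.\ $u$. Hence $g$ is strictly decreasing in $|u|$, and in particular $g\le0$. By \eqref{eq:psi}, $\psi(x,0)$ is bounded above for $x>0$, so $L_1(\theta)=\infty$ for all $\theta>0$. On the other hand, $L_1$ is finite on $[g(1/2),0]$. It follows that the part of $L_1$ coming from $x\le0$ is analytic near $0$, while the part coming from $x>0$ has abscissa of convergence $0$. Landau's theorem \cite[Chapter II, Theorem 5b]{Wid41} states that the Laplace transform of a positive measure on a half-line is singular at its abscissa of convergence. Thus $L_1$ has no analytic continuation across $0$.

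Suppose that some version of $g$ is analytic near $0$. It agrees there with the continuous version, which is even. So $g(u)=G(s)$, where $s=\cosh u-1$ and $G$ is analytic near $0$. For small $s>0$,
\begin{equation}\label{eq:G}
L_1'(G(s))=-(1+s)L_0'(G(s)).
\end{equation}
Differentiating in $s$ shows that $G'(s)\ne0$ and, for a.e.\ small $u$,
\[
\int x^2\,d\pi_u=e^{-\varphi(u)}\big[L_1''+(1+s)L_0''\big](G(s))=-e^{-\varphi(u)}\frac{L_0'(G(s))}{G'(s)}.
\]
If $G'(0)=0$, the right-hand side is at least a positive multiple of $u^{-2}$, which contradicts $\E[X^2]<\infty$. So $G$ has an analytic local inverse. Then \eqref{eq:G} continues $L_1'$, and hence $L_1$, analytically across $0$. This is a contradiction. \qed

\begin{thebibliography}{CCDG22}
\bibitem[BN78]{BN78} O. Barndorff-Nielsen. \emph{Information and Exponential Families in Statistical Theory}. Wiley, 1978.
\bibitem[BGN22]{BGN22} E. Bernton, P. Ghosal, and M. Nutz. Entropic optimal transport: Geometry and large deviations. \emph{Duke Math. J.}, 171, 2022. arXiv:2102.04397.
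\bibitem[Beu60]{Beu60} A. Beurling. An automorphism of product measures. \emph{Ann. of Math.}, 72:189--200, 1960.
\bibitem[CCDG22]{CCDG22} G. Carlier, V. Chernozhukov, G. De Bie, and A. Galichon. Vector quantile regression and optimal transport, from theory to numerics. \emph{Empirical Economics}, 62:35--62, 2022.
\bibitem[CCG16]{CCG16} G. Carlier, V. Chernozhukov, and A. Galichon. Vector quantile regression: An optimal transport approach. \emph{Ann. Statist.}, 44:1165--1192, 2016.
\bibitem[CMS25]{CMS25} G. Carlier, H. Malamut, and M. Sylvestre. Weak optimal transport with moment constraints: Constraint qualification, dual attainment and entropic regularization. arXiv:2511.16211, 2025.
\bibitem[CXZ26]{CXZ26} H. Chen, R. Xu, and X. Zhang. Entropic martingale optimal transport with Wasserstein relaxed marginal constraints. arXiv:2611.08743, 2026.
\bibitem[For40]{For40} R. Fortet. R\'esolution d'un syst\`eme d'\'equations de M. Schr\"odinger. \emph{J. Math. Pures Appl.}, 19:83--105, 1940.
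\bibitem[GNB22]{GNB22} P. Ghosal, M. Nutz, and E. Bernton. Stability of entropic optimal transport and Schr\"odinger bridges. \emph{J. Funct. Anal.}, 283, 2022. arXiv:2106.03670.
\bibitem[Jam74]{Jam74} B. Jamison. Reciprocal processes. \emph{Z. Wahrsch. Verw. Gebiete}, 30:65--86, 1974.
\bibitem[KW26a]{KW26a} K. Kato and B. Wang. Entropic vector quantile regression: Duality and Gaussian case. arXiv:2602.11290, 2026.
\bibitem[KW26b]{KW26b} K. Kato and B. Wang. Sinkhorn algorithms for entropic vector quantile regression. arXiv:2603.21554, 2026.
\bibitem[KB78]{KB78} R. Koenker and G. Bassett. Regression quantiles. \emph{Econometrica}, 46:33--50, 1978.
\bibitem[KP02]{KP02} S. G. Krantz and H. R. Parks. \emph{A Primer of Real Analytic Functions}. Birkh\"auser, second edition, 2002.
\bibitem[L\'eo19]{Leo19} C. L\'eonard. Revisiting Fortet's proof of existence of a solution to the Schr\"odinger system. arXiv:1904.13211, 2019.
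\bibitem[Nut21]{Nut21} M. Nutz. \emph{Introduction to Entropic Optimal Transport}. Lecture notes, Columbia University, 2021.
\bibitem[NW23]{NW23} M. Nutz and J. Wiesel. Stability of Schr\"odinger potentials and convergence of Sinkhorn's algorithm. \emph{Ann. Probab.}, 51, 2023. arXiv:2201.10059.
\bibitem[NW24]{NW24} M. Nutz and J. Wiesel. On the martingale Schr\"odinger bridge between two distributions. arXiv:2401.05209, 2024.
\bibitem[Wid41]{Wid41} D. V. Widder. \emph{The Laplace Transform}. Princeton University Press, 1941.
\end{thebibliography}
\end{document}
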